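\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[Uniqueness of the maximum point for $p$-Laplace equations]{A short proof of the uniqueness of the maximum point\\ for some $p$-Laplace equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borrelli, Mosconi and Squassina showed that quasi-concave positive solutions of the Dirichlet problem for $-\Delta_p u=f(u)$ in a bounded convex planar domain have a single maximum point. We give a short proof, based on a gradient bound, the divergence theorem on a rectangle and Hopf's maximum principle. It covers every $p>1$ and every positive, locally H\"older continuous reaction, with no monotonicity condition.
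\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This note concerns the maximum points of solutions of
\begin{equation}\label{equation}
\begin{cases}
-\Delta_p u=f(u) & \text{in $\Omega$,}\\
u>0 & \text{in $\Omega$,}\\
u=0 & \text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Here $p>1$, the set $\Omega\subseteq\R^2$ is open, bounded and convex, and $f$ is positive. We consider {\em quasi-concave} solutions, namely those for which every set $\{u\ge t\}$ is convex. Then ${\rm Argmax}(u)$ is convex with empty interior, and the question is whether it can be a segment.

The model case is the torsion problem $f\equiv1$. When $p=2$, the concavity of $\sqrt u$ is due to Makar-Limanov \cite{Makar}, and its strict concavity follows from the constant rank method of Caffarelli and Friedman \cite{CaFri}. When $p\ne2$, Sakaguchi \cite{Saka} proved that $u^{1-1/p}$ is concave. The constant rank method then gives no information on ${\rm Argmax}(u)$, because the equation is not uniformly elliptic near that set.

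Segments were ruled out by Borrelli, Mosconi and Squassina \cite[Theorem 1.1]{BMS}, for locally Lipschitz $f$ such that $f(t)/t^{p-1}$ is non-increasing. They use Aleksandrov reflection. Three lemmas of convex geometry produce large caps of the super-level sets that can be folded inwards, and describe what happens when such a cap cannot be tilted. The three resulting cases are then treated with the comparison principles of D\'{\i}az and Sa\'a \cite{DiazSaa} and of Damascelli \cite{Dam}. We know of no other proof. The theorem is used in the recent work \cite{GM} on Lindqvist's conjecture, while for stable solutions with $p>2$ the result of \cite{GMSW} leaves open the alternative between a point and a segment.

The proof given here needs no reflections, no distinction of cases and no comparison principle for the $p$-Laplacian.

\subsection{Main result}
By a solution of \eqref{equation} we mean a function $u\in C^1(\Omega)\cap C^0(\overline\Omega)$ which is positive in $\Omega$, vanishes on $\partial\Omega$ and satisfies the equation in the sense of distributions.

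\begin{theorem}\label{Mth}
Let $p>1$, let $f:\R_+\to\R_+$ be locally H\"older continuous, and let $\Omega\subseteq\R^2$ be open, bounded and convex. Then every quasi-concave solution of \eqref{equation} has exactly one maximum point.
\end{theorem}

\begin{remark}
The hypotheses compare with those of \cite{BMS} as follows.
\begin{itemize}
\item Theorem \ref{Mth} contains \cite[Theorem 1.1]{BMS}. The monotonicity of $f(t)/t^{p-1}$ is dropped, and Lipschitz continuity is relaxed to H\"older continuity. As in that paper, $\partial\Omega$ need not be smooth or strictly convex.
\item The boundary condition is used only through the compactness of $\{u\ge t\}$ for $t>0$. Under the hypotheses of \cite{BMS} it may equally be read as $u\in W^{1,p}_0(\Omega)$. Indeed, for $t>0$ the function $v=(u-t)_+$ then satisfies $-\Delta_pv\le C\,(1+v^{p-1})$. Hence $v$ is bounded, by the usual De Giorgi iteration, and one-dimensional barriers at the supporting lines of $\Omega$ give $v\le C'\,{\rm dist}(\cdot,\partial\Omega)$.
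\item In $\R^N$ the same proof shows that ${\rm Argmax}(u)$ has dimension at most $N-2$; see Remark \ref{higher}.
\end{itemize}
\end{remark}

Quasi-concavity is usually obtained by showing that some transformation of $u$ is concave, and in that case there are no other critical points.

\begin{corollary}\label{cor}
Let $p$, $f$ and $\Omega$ be as in Theorem \ref{Mth} and let $u$ solve \eqref{equation}. If $\varphi(u)$ is concave for some $\varphi\in C^1(\R_+)$ with $\varphi'>0$, then $u$ has exactly one critical point.
\end{corollary}

\subsection{Sketch of proof}
Consider the one-dimensional solution having the same maximum as $u$, and let $w(x)$ be the distance from its peak at which it takes the value $u(x)$. The convexity of the super-level sets gives $|\nabla w|\le1$. If ${\rm Argmax}(u)$ is a segment of the $x_1$-axis, the defect $z=x_2-w$ is therefore non-negative above it. We then make three observations.
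\begin{enumerate}
\item A second use of convexity gives $|\partial_1z|\le z$, after scaling. So the values of $z$ at a given height are comparable to one another.
\item Apply the divergence theorem on a rectangle of height $s$ resting on the segment. The source inside exceeds the flux through the top by an amount at least of order $z$, whereas the flux through the vertical sides is at most of order $s\,z$. For small $s$ this forces $z=0$.
\item Thus a level curve of $u$ has a flat piece. By Hopf's principle, used at a point where $\nabla u\ne0$, this piece can have no endpoint. This is absurd, since $\Omega$ is bounded.
\end{enumerate}

The bound $|\nabla w|\le1$ is a known $P$-function estimate: see Payne and Philippin \cite{PP}, Modica \cite{Modica}, Caffarelli, Garofalo and Segala \cite{CGS}, and Castellaneta, Farina and Valdinoci \cite{CFV}. The change of unknown from $u$ to $w$ is also familiar from the study of its equality case \cite{CGS}. We include a proof of the bound, which takes a few lines for quasi-concave solutions; the sign of the curvature of the level sets is exploited in related ways by Della Pietra \cite{DP1,DP2}. Observation (3) is a local version of the comparison with a one-dimensional solution that ends the proof in \cite{BMS}. The new part is the flux argument (1)--(2), which replaces the whole reflection method.

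\subsection{Outline of the paper}
Section \ref{sec2} recalls the classical tools we need and proves the gradient bound. Theorem \ref{Mth} and Corollary \ref{cor} are proved in Section \ref{sec3}.

\medskip
{\em Notations:} We write $\R_+=(0,+\infty)$, $\langle\cdot,\cdot\rangle$ for the scalar product, and $e_1,e_2$ for the standard basis of $\R^2$. From now on $u$ is a solution as in Theorem \ref{Mth}, and
\[
M=\max_{\overline\Omega}u,\qquad \A={\rm Argmax}(u)=\{u=M\}.
\]

\section{Preliminaries}\label{sec2}

\subsection{Classical tools}
Since $u$ is quasi-concave, it is at least $u(x)$ on the whole segment $[x,y]$ whenever $u(y)\ge u(x)$. Differentiating at $x$, we get for $x,y\in\Omega$
\begin{equation}\label{qc}
u(y)\ge u(x)\quad\Longrightarrow\quad\langle\nabla u(x),y-x\rangle\ge0.
\end{equation}

By the interior regularity theory for the $p$-Laplacian \cite{Tolk} and Schauder's theory \cite[Chapter 6]{GT}, $u$ is of class $C^2$ in the open set $\{\nabla u\ne0\}$ and solves the equation pointwise there. For a $C^2$ function $v$ with $\nabla v\neq0$ we have $\Delta_pv=\Tr\big(A(\nabla v)\,D^2v\big)$, where
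\[
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\,\frac{\xi\otimes\xi}{|\xi|^2}\Big)
\]
is positive definite for $\xi\ne0$.

We shall use Hopf's strong maximum principle in the following form. It is \cite[Theorem 3.5]{GT} with the bounded drift $C\,\nabla z/|\nabla z|$, set equal to zero where $\nabla z=0$.

\begin{proposition}\label{hopf}
Let $B$ be an open disc and let $a$ be a field of symmetric matrices on $B$, with eigenvalues in a fixed compact subset of $\R_+$. Suppose that $z\in C^2(B)$ satisfies $\Tr(a\,D^2z)\ge-C\,|\nabla z|$ for some constant $C$. If $z$ attains its maximum in $B$, then it is constant.
\end{proposition}

\subsection{The gradient bound}
Set
\[
q(t)=\Big(\frac{p}{p-1}\int_t^Mf(\sigma)\,d\sigma\Big)^{1/p},\qquad 0<t\le M.
\]

\begin{lemma}\label{grad}
We have $|\nabla u|\le q(u)$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $P=|\nabla u|^p-q(u)^p$. At a point $x$ with $\nabla u(x)\ne0$, let $\nu=\nabla u(x)/|\nabla u(x)|$ and let $\tau$ be a unit vector orthogonal to $\nu$. Then $u_{\tau\tau}(x)\le0$, since otherwise $u(x\pm h\,\tau)>u(x)$ for small $h\ne 0$, against quasi-concavity. The equation at $x$ reads $|\nabla u|^{p-2}\big((p-1)\,u_{\nu\nu}+u_{\tau\tau}\big)=-f(u)$, so that
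\[
\partial_\nu P=p\,|\nabla u|^{p-1}u_{\nu\nu}+\frac{p}{p-1}\,f(u)\,|\nabla u|=-\frac{p}{p-1}\,|\nabla u|^{p-1}u_{\tau\tau}\ge0.
\]
Fix $x_0\in\Omega$ and $\eps>0$, and let $y$ maximise the continuous function $P+\eps\,u$ over the compact set $\{u\ge u(x_0)\}$. If $\nabla u(y)\ne0$, a small step from $y$ in the direction $\nu$ stays in this set and strictly increases $P+\eps\,u$. Hence $\nabla u(y)=0$, and so $P(y)\le0$. It follows that $P(x_0)\le P(y)+\eps\,u(y)\le\eps\,M$, and we let $\eps\downarrow0$.
\end{proof}

Define in $\Omega$
\[
w=\int_u^M\frac{dt}{q(t)},\qquad b=q(u)^{p-1},\qquad X=-|\nabla u|^{p-2}\nabla u,
\]
with $X=0$ at the critical points of $u$. The integral converges because $q(t)$ is comparable to $(M-t)^{1/p}$ near $M$, and $w$ is a strictly decreasing function of $u$. Both $w$ and $b$ are continuous in $\Omega$ and vanish on $\A$. In $\Omega\setminus\A$ they are positive and $C^1$, and since $(q^{p-1})'=-f/q$ we have there
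\begin{equation}\label{ident}
\nabla w=-\frac{\nabla u}{q(u)},\qquad \nabla b=f(u)\,\nabla w,\qquad X=b\,|\nabla w|^{p-2}\nabla w.
\end{equation}
Lemma \ref{grad} says that
\begin{equation}\label{bounds}
|\nabla w|\le1\quad\text{in }\Omega\setminus\A,\qquad |X|\le b\quad\text{in }\Omega.
\end{equation}
Finally, $X$ is continuous and its distributional divergence is the continuous function $f(u)$. By mollification, the divergence theorem holds for $X$ on every closed rectangle contained in $\Omega$.

\section{Proof of the main theorem and of its corollary}\label{sec3}

\begin{proof}[Proof of Theorem \ref{Mth}]
The set $\A$ is non-empty, compact and convex. It has no interior points, because near such a point the equation would give $f(M)=0$. Suppose by contradiction that it is a segment of positive length. Rigid motions and dilations only multiply $f$ by a positive constant, so we may assume that $\A=[-2,2]\times\{0\}$. Fix $\delta>0$ such that $Q=[-2,2]\times[0,\delta]\subseteq\Omega$, and set
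\[
z(x)=x_2-w(x),\qquad x\in\Omega.
\]
Then $z=0$ on $\A$, and $\partial_2z\ge0$ where $x_2>0$, by \eqref{bounds}. Thus in $Q$ the function $z$ is non-negative and non-decreasing in $x_2$.

\medskip
{\em Step 1. In $[-1,1]\times(0,\delta]$ we have}
\begin{equation}\label{horiz}
|\partial_1z|\le z,\qquad |X_1|\le b\,z.
\end{equation}
Let $x$ belong to this set. Since $0\le w(x)\le x_2$, the two points $y^\pm=(x_1\pm1,w(x))$ lie in $Q$. The inequality $z(y^\pm)\ge0$ means that $w(y^\pm)\le w(x)$, that is, $u(y^\pm)\ge u(x)$. As $y^\pm-x=(\pm1,-z(x))$, \eqref{qc} gives $\pm\partial_1u(x)\ge z(x)\,\partial_2u(x)$ for both signs. Hence
\[
|\partial_1u|\le z\,|\nabla u|\qquad\text{at }x.
\]
Both $\nabla w$ and $X$ are multiples of $\nabla u$, so $|\partial_1w|\le z\,|\nabla w|$ and $|X_1|\le z\,|X|$. Now \eqref{horiz} follows from \eqref{bounds}.

\medskip
{\em Step 2. For small $s>0$, the function $z$ vanishes on $R=[-1,1]\times[0,s]$.}

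Let $0<s\le\delta$ and put
\[
m=\min_Qf(u)>0,\qquad\beta=\max_Qb,\qquad Z=\max_Rz=\max_{|x_1|\le1}z(x_1,s).
\]
The first inequality in \eqref{horiz} and Gronwall's lemma give
\begin{equation}\label{harnack}
z(x_1,s)\ge e^{-2}Z\qquad\text{for }|x_1|\le1.
\end{equation}
We estimate the outward flux of $X$ through $\partial R$. On the bottom side $X=0$, on the top side $X_2\le b$ by \eqref{bounds}, and on the vertical sides $|X_1|\le\beta\,Z$ by \eqref{horiz}. Therefore
\[
\int_Rf(u)\,dx\le\int_{-1}^1b(x_1,s)\,dx_1+2\,s\,\beta\,Z=\int_Rf(u)\,\partial_2w\,dx+2\,s\,\beta\,Z,
\]
where the equality holds because $b=0$ on $\A$ and $\partial_2b=f(u)\,\partial_2w$. Since $1-\partial_2w=\partial_2z\ge0$, this and \eqref{harnack} yield
\[
2\,s\,\beta\,Z\ge\int_Rf(u)\,\partial_2z\,dx\ge m\int_{-1}^1z(x_1,s)\,dx_1\ge2\,e^{-2}m\,Z.
\]
So $Z=0$ as soon as $s\,\beta<e^{-2}m$. We fix such an $s$.

\medskip
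{\em Step 3. Conclusion.}

We first check that $z\le0$ in the whole open set $U=\{x\in\Omega:0<w(x)<s\}$. Given $x\in U$, the point $y=(0,w(x))$ is interior to $R$, where $w=x_2$. Thus $u(y)=u(x)$, and $\nabla u(y)$ is a negative multiple of $e_2$. By \eqref{qc} applied at $y$, we get $x_2\le y_2=w(x)$, as claimed.

Now consider
\[
E=\{x\in\Omega:w(x)=x_2=s/2\}\subseteq U.
\]
This set contains $(0,s/2)$. It is compact, being the intersection of a line with a positive level set of $u$. Let $\bar x$ be its point with the largest first coordinate. Since $z(\bar x)=0$, the function $z$ has a local maximum at $\bar x$, whence $\nabla w(\bar x)=e_2$. Choose a disc $B$ centred at $\bar x$ such that $\overline B\subseteq U$ and $\nabla w\ne0$ in $\overline B$. There $u$ and $w$ are $C^2$, and \eqref{ident} gives
\[
f(u)=\Div X=b\,\Delta_pw+f(u)\,|\nabla w|^p.
\]
Moreover, $1-|\nabla w|^p\le p\,(1-|\nabla w|)\le p\,|e_2-\nabla w|=p\,|\nabla z|$. Since $D^2z=-D^2w$ and $f(u)/b$ is bounded in $\overline B$, we obtain
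\[
\Tr\big(A(\nabla w)\,D^2z\big)=-\frac{f(u)}{b}\,\big(1-|\nabla w|^p\big)\ge-C\,|\nabla z|\qquad\text{in }B.
\]
By Proposition \ref{hopf}, $z\equiv0$ in $B$. But then $\bar x+h\,e_1\in E$ for small $h>0$, which contradicts the choice of $\bar x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The functions $u$ and $\varphi(u)$ have the same super-level sets and the same critical points. As $\varphi(u)$ is concave, $u$ is quasi-concave and each of its critical points is a maximum point. Theorem \ref{Mth} applies.
\end{proof}

\begin{remark}\label{higher}
If $\Omega\subseteq\R^N$ with $N\ge2$, the argument shows that $\dim\A\le N-2$. In Lemma \ref{grad}, $u_{\tau\tau}$ is replaced by the trace of $D^2u$ on $\nu^\perp$. The set $\A$ still has empty interior. If its dimension were $N-1$, we could assume that $B'_2\times\{0\}\subseteq\A\subseteq\{x_N=0\}$, where $B'_r$ is the closed ball of radius $r$ centred at the origin of $\R^{N-1}$. Take $z=x_N-w$, $Q=B'_2\times[0,\delta]$ and $R=B'_1\times[0,s]$, and in Step 1 use the points $(x'+\theta,w(x))$ with $|\theta|=1$. Step 2 then ends with $(N-1)\,s\,\beta\,Z\ge e^{-2}m\,Z$, and Step 3 is unchanged. The method does not exclude maximum sets of dimension between $1$ and $N-2$, such as a segment in $\R^3$.
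\end{remark}

\end{document}
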